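\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Reeb chords and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

How few Reeb chords can a Legendrian embedding of a given closed manifold have? The question goes back to Arnold, who expected Morse-type lower bounds. Such bounds fail for arbitrary embeddings \cite{EEMS}, but they hold for embeddings given by a generating family. To our knowledge, the least number of chords in this class was unknown even for homotopy spheres.

We compute it for every homotopy sphere of dimension $4k-1\ge 7$. In dimension $7$ it takes the values $1,9,17,\dots,113$. The lower bound comes from a signature inequality, which also bounds the rho-invariants of a Legendrian by its number of chords. As a consequence, the least number of chords can be unbounded within one simple homotopy type.

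\section{\bf A review of generating families}
\label{review}

Let $M$ be a connected oriented $n$-manifold, either closed or equal to $\R^n$. Let $\Lambda$ be a closed Legendrian submanifold of $J^1M=T^*M\times\R$, and let $\pi:\Lambda\to M$ be the projection. A {\it Reeb chord} is a pair of distinct points of $\Lambda$ with the same image in $T^*M$. We always assume that at every such pair the two branches in $T^*M$ are transverse.

A {\it generating family} for $\Lambda$ is a smooth function $F:M\times\R^N\to\R$ such that $0$ is a regular value of the fibre derivative $\partial_vF$ and
\[(x,v)\mapsto (x,\partial_xF(x,v),F(x,v))\]
maps $\{\partial_vF=0\}$ diffeomorphically onto $\Lambda$. We require that $F(x,v)=F_\infty(v)$ outside a compact set, and we allow two types:

{\it (i) linear families, where $F_\infty$ is a nonzero linear form;

(ii) quadratic families, where $M$ is closed and $F_\infty$ is a nondegenerate quadratic form.}

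The function $F_\infty$ generates $\Lambda_\infty=\emptyset$ in the first case and the zero section $\Lambda_\infty=M$ in the second. The derivative of $\partial_vF$ trivializes the normal bundle of $\{\partial_vF=0\}$ and so orients $\Lambda$. In the quadratic case we fix the sign so that $\Lambda_\infty$ receives the orientation of $M$. A linear family over $\R^n$ extends by $F_\infty$ to a linear family over $S^n$.

The chords correspond to the critical points with positive value of the {\it difference function} $F(x,v)-F(x,w)$, and these critical points are nondegenerate, cf.\ \cite{ST}. A chord has {\it degree} $j$ if the Morse index is $N+j+1$. We write $c_j(F)$ for the number of chords of degree $j$.

Let us recall what is known about the number of chords. For a linear family it is at least half the total Betti number of $\Lambda$, by the duality for generating families, cf.\ \cite{ST}, \cite{BST}. The analogous bound in Legendrian contact homology is in \cite{EES}. For estimates by stable Morse theory see \cite{EG}, \cite{DG}. The bounds of \cite{DG} involve an embedded exact Lagrangian filling, whose homology also controls its signature. No such filling is assumed below.

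Ekholm and Smith discovered that the smooth structure matters. An exotic sphere of even dimension $n>4$ has no Lagrangian immersion in $\C^n$ with a single transverse double point \cite{ES1}. In odd dimensions they show, under further hypotheses, that a sphere with such an immersion bounds a parallelizable manifold \cite{ES2}. This method originates in \cite{Ab}; for a version using generating families see \cite{AG}. These arguments do not distinguish between spheres which bound parallelizable manifolds.

\section{\bf Main Theorem for homotopy spheres}
\label{spheres}

\subsection{Notation}
For a closed $n$-manifold $X$, let $c(X)$ be the least number of Reeb chords of a Legendrian embedding $X\subset J^1\R^n=\R^{2n+1}$ which has a linear generating family. We put $c(X)=\infty$ if there is no such embedding.

Let $k\ge 2$. The oriented homotopy $(4k-1)$-spheres which bound stably parallelizable manifolds form a finite cyclic group $bP_{4k}$. It is generated by the boundary $\Sigma_1$ of the $E_8$ plumbing. If a homotopy sphere $\Sigma$ bounds a stably parallelizable manifold $P$, then
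\begin{equation}
\Sigma=\tfrac18\sign(P)\cdot\Sigma_1,\label{km}
\end{equation}
cf.\ \cite{KM}, \S 7. For $\Sigma\in bP_{4k}$ we denote by $m(\Sigma)$ the least $m\ge0$ such that $\Sigma=\pm m\Sigma_1$.

\begin{theorem}
\label{theorem1}
Let $\Sigma$ be a homotopy sphere of dimension $4k-1\ge7$. If $\Sigma\in bP_{4k}$, then
\[c(\Sigma)=8\,m(\Sigma)+1.\]
Otherwise $c(\Sigma)=\infty$.
\end{theorem}

The groups $bP_8$ and $bP_{12}$ have orders $28$ and $992$. So the largest finite value of $c(\Sigma)$ is $113$ in dimension $7$ and $3969$ in dimension $11$. Each of these spheres has a Morse function with two critical points. If no generating family is required, each has a Legendrian embedding with at most two chords \cite{EEMS}.

The proof, in Section \ref{proofs}, also gives $c(X)=9$ for the Poincar\'e homology sphere. In every dimension it gives $c(S^n)=1$, and $c(\Sigma)=\infty$ unless $\Sigma$ bounds a stably parallelizable manifold. By \cite{KM}, the only homotopy spheres of dimension $\ge5$ which remain are the exotic Kervaire spheres. For these we obtain $c\le3$, but we do not determine the exact value.

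\section{\bf Main Theorems over a closed base}
\label{base}

\subsection{The rho-invariant}
Let $X$ be a closed oriented manifold of dimension $4k-1$, and let $E$ be a flat Hermitian bundle of rank $r$ over $X$. The {\it rho-invariant} is $\rho(X;E)=\eta(E)-r\,\eta(\C)$, where $\eta$ is the eta-invariant of the twisted odd signature operator. It does not depend on the metric. If $X=\partial P$ and $E$ extends to a flat Hermitian bundle over $P$, then
\begin{equation}
\rho(X;E)=r\sign(P)-\sign(P;E),\label{aps}
\end{equation}
cf.\ \cite{APS}, Theorem 2.4. Here $\sign(P;E)$ is the signature of the Hermitian intersection form on $H_{2k}(P;E)$. A bundle over $M$ and its pullbacks will be denoted by the same letter.

\begin{theorem}
\label{theorem2}
Let $M$ be closed, of dimension $4k-1\ge3$, and let $\Lambda\subset J^1M$ have a linear or quadratic generating family $F$. Then there is an oriented cobordism $P$ from $\Lambda_\infty$ to $\Lambda$, with a map $\pi:P\to M$ extending the projections, such that $TP$ is stably isomorphic to $\pi^*TM$ and
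\begin{equation}
|\sign(P;E)|\le r\cdot c_{2k-1}(F)\label{main}
\end{equation}
for every flat Hermitian bundle $E$ of rank $r$ over $M$. Moreover,
\begin{equation}
|\rho(\Lambda;E)-\rho(\Lambda_\infty;E)|\le 2r\cdot c_{2k-1}(F).\label{rho}
\end{equation}
\end{theorem}

Let $c_M(X)$ be the least number of chords of a Legendrian embedding $X\subset J^1M$ which has a quadratic generating family. Thus $c_M(M)=0$. The next theorem shows that the simple homotopy type of $X$ does not determine $c_M(X)$, even up to a bounded error. The manifolds in it are of the kind studied by Chang and Weinberger \cite{CW}.

\begin{theorem}
\label{theorem3}
Let $M$ be closed, of dimension $4k-1\ge7$, with finite nontrivial fundamental group. Then there are smooth manifolds $M_1,M_2,\dots$, each simple homotopy equivalent to $M$, and constants $a_1,a_2,a_3>0$ such that
\[a_1j-a_2\le c_M(M_j)\le a_3j\qquad\text{for all }j.\]
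\end{theorem}

Our proof of (\ref{rho}) uses the generating family throughout. We do not prove it for Legendrians which are only assumed to have an augmentation.

\section{\bf Proofs of Theorems \ref{theorem1}, \ref{theorem2} and \ref{theorem3}}
\label{proofs}

We start with Theorem \ref{theorem2}. As in the duality of \cite{ST}, \cite{BST}, we use the involution which exchanges the two fibre variables. We twist the intersection form by it, in the spirit of the signature formula for involutions, \cite{AS}, \S 6.

\subsection{The cobordism}
\label{cob}
In this subsection $M$ is closed and $n$ is arbitrary. Choose $R$ such that $F=F_\infty$ for $|v|\ge R$. Put $B=M\times[0,1]$ and
\[G(x,s,v)=F_\infty(v)+\chi(s)\bigl(F(x,v)-F_\infty(v)\bigr),\]
where $\chi=0$ near $0$ and $\chi=1$ near $1$. Choose $C$ with $|G|<C$ for $|v|\le R+1$, and put $A=2C+1$.

It is convenient to have a closed fibre. We embed the ball $|v|\le R+1$ in a closed oriented $N$-manifold $V$ and extend $F_\infty$ to a Morse function $f$ on $V$. We require that the values of $f$ at the new critical points differ from $0$, and from each other, by more than $A+C$. In the linear case take a height function on a large round sphere; it has two critical points. In the quadratic case write $F_\infty=|v'|^2-|v''|^2$ and compactify each nonzero factor to a sphere. Extend $|v'|^2$ and $|v''|^2$ with one maximum each, of values $A'$ and $3A'$, where $A'$ is large.

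Extend $G$ by $f$ to $B\times V$. After a small perturbation, supported where $0<s<1$ and $|v|<R+1$, we may assume:

{\it (a) the fibre derivative $\partial_vG$ is transverse to the zero section;

(b) for no $b\in B$ do two distinct critical points of $G(b,\cdot)$ have the same values of $G$ and of $\partial_bG$.}

Indeed, both conditions hold near the ends of $B$, and the new critical points cannot violate them. A violation of (b) means $2N+n+2$ equations in $2N+n+1$ unknowns. So the multijet transversality theorem applies.

The manifold $\hat P=\{\partial_vG=0\}$ consists of one copy of $B$ for each new critical point of $f$, together with a compact manifold $P$ lying in $|v|<R+1$. The normal bundle of $P$ in $B\times\R^N$ is trivialized. Hence $P$ is an oriented cobordism from $\Lambda_\infty$ to $\Lambda$, and $TP$ is stably isomorphic to $\pi^*TM$.

\subsection{The twisted intersection pairing}
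\label{pairing}
Now let $n=4k-1$ and $d=N+2k$. On the $2d$-manifold $B\times V\times V$ consider
\[\delta(b,v,w)=G(b,v)-G(b,w),\qquad T(b,v,w)=(b,w,v).\]
Then $\delta\circ T=-\delta$. A critical value of $\delta(b,\cdot,\cdot)$ has absolute value less than $2C$ or greater than $A$. By Ehresmann's theorem,
\[Y=\delta^{-1}[-A,A]\to B\]
is a bundle of compact manifolds with boundary. We write $Y_s$ for its part over $M\times\{s\}$. Near $Y_0$ and $Y_1$ the function $\delta$ does not depend on $s$.

For regular values $a<a'$ in $[-A,A]$ put
\[H_j[a,a']=H_j(\delta^{-1}[a,a'],\,\delta^{-1}(a);\,E).\]
Since $T$ covers the identity of $M$, it acts on $E$. The intersection number $\langle x,y\rangle=x\cdot T_*y$ defines sesquilinear pairings
\[H_j[a,a']\times H_{2d-j}[-a',-a]\to\C.\]

By (b), the critical points of $\delta$ on the level $0$ form a copy of $\hat P$ inside the diagonal $v=w$. In local coordinates
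\[\delta(b,v+u,v-u)=2\,\xi\cdot u+O(|u|^3),\qquad \xi=\partial_vG(b,v).\]
By (a), the pair $(\xi,u)$ gives normal coordinates to $\hat P$, and $T(\xi,u)=(\xi,-u)$. So $\hat P$ is a Morse--Bott critical manifold of index $N$. Use a metric on $V$ to form the subbundles $\{\xi=-u\}$ and $\{\xi=u\}$ of its normal bundle. The Hessian is negative on the first and positive on the second. Both are copies of $TV$, and $T$ exchanges them.

Take $\epsilon>0$ small, so that $\hat P$ is the whole critical set in $|\delta|\le\epsilon$. The negative disc bundle gives a Thom isomorphism
\[H_{2k}(\hat P;E)\simeq H:=H_d[-\epsilon,\epsilon].\]
This disc bundle meets its image under $T$ transversally, exactly along $\hat P$. Therefore $\langle\ ,\ \rangle$ on $H$ is the intersection form of $\hat P$, up to one overall sign. The copies of $B=M\times[0,1]$ have zero intersection form. Hence the form on $H$ is Hermitian and
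\begin{equation}
|\sign H|=|\sign(P;E)|.\label{sigH}
\end{equation}

\subsection{Proof of Theorem \ref{theorem2}}
Consider the boundary maps
\[H_{d+1}[\epsilon,A]\xrightarrow{\ \alpha\ }H\xrightarrow{\ \beta\ }H_{d-1}[-A,-\epsilon]\]
and put $K=\ker\beta$. We make three observations.

{\it The subspace $K$ is isotropic.} Elements $x,y\in K$ lift to classes $\tilde x,\tilde y\in H_d[-A,\epsilon]$. Cycles representing $\tilde x$ and $T_*\tilde y$ can meet only where $|\delta|\le\epsilon$. So $\langle x,y\rangle$ equals the pairing of the images of $\tilde x$ and $\tilde y$ in $H_d[-A,A]$. But $Y\to[0,1]$ is a trivial bundle, so these images can be represented in two different slices $Y_s$ and $Y_{s'}$. Since $T$ preserves the slices, $\langle x,y\rangle=0$.

{\it The image of $\alpha$ lies in $K$, and}
\begin{equation}
\langle x,\alpha z\rangle=\pm\langle\beta x,z\rangle,\qquad x\in H,\quad z\in H_{d+1}[\epsilon,A].\label{adj}
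\end{equation}
The first claim holds because $\alpha z$ is represented by an absolute cycle. Both sides of (\ref{adj}) equal, up to sign, the intersection number of $\partial x$ and $T_*\partial z$ in the level $\delta^{-1}(-\epsilon)$.

{\it Let $J\subset H_{d-1}[-A,-\epsilon]$ be the subspace of classes which pair to zero with all of $H_{d+1}[\epsilon,A]$. Then}
\begin{equation}
\dim J\le r\cdot c_{2k-1}(F).\label{J}
\end{equation}
To see this, put $W=\delta^{-1}[-A,-\epsilon]$. Its boundary consists of the bottom $W_-$, the top $W_+$ and the side $S=W\cap(Y_0\cup Y_1)$. By Lefschetz duality the pairing
\[H_{d-1}(W,W_-\cup S;E)\times H_{d+1}(W,W_+;E)\to\C\]
is perfect. Hence $J$ is the kernel of
\[H_{d-1}(W,W_-;E)\to H_{d-1}(W,W_-\cup S;E),\]
which is the image of $H_{d-1}(S,S\cap W_-;E)$. The restriction of $\delta$ to $W\cap Y_0$ has no critical points. Its restriction to $W\cap Y_1$ has one nondegenerate critical point for each chord. As $\dim Y_1=2d-1$, the involution $T$ takes those of index $d-1$ to critical points of index $d$ with positive value. These are the chords of degree $2k-1$. The Morse inequalities now give (\ref{J}).

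Let $x\in K^\perp$. Then $x$ is orthogonal to the image of $\alpha$, so $\beta x\in J$ by (\ref{adj}). Thus $\beta$ embeds $K^\perp/K$ in $J$. For an isotropic subspace $K$ of a Hermitian space $H$, degenerate or not, the spaces $H$ and $K^\perp/K$ have the same signature. Therefore
\[|\sign H|\le\dim K^\perp/K\le\dim J.\]
Together with (\ref{sigH}) and (\ref{J}), this proves (\ref{main}). Applying (\ref{main}) to $E$ and to the trivial line bundle, and using (\ref{aps}), we get (\ref{rho}). \qed

\subsection{Surgery on generating families}
The upper bounds come from surgery. Handles are attached to generating families along cusp edges in \cite{BST}, and a subcritical Legendrian surgery adds a single chord by \cite{DR}. We need both properties at once, for linked spheres with prescribed framings, so we give the construction in full.

Let $2\le q<n$. Write points of $\R^q\times\R^{n-q}$ as $z=(x,y)$, and put
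\[D=\{|x|\le1,\ y=0\},\qquad \mu(z)=|x|^2-1.\]
The coordinates $\theta=x/|x|$, $u=\mu$ and $y$ identify a neighborhood of $\partial D$ with a neighborhood of $S^{q-1}\times0$ in $S^{q-1}\times\R\times\R^{n-q}$.

An embedding $S^{q-1}\times\R\times\R^{n-q}\to M$ takes the standard frame of $\R^n$ along $\partial D$ to a map from $S^{q-1}$ to the frame bundle of $M$. We call the embedding {\it admissible} if this map is null-homotopic. By Hirsch's theorem \cite{H}, its germ along $\partial D$ then extends to an immersion of a neighborhood of $D$. Any embedding which is regularly homotopic to the standard one in a coordinate ball is admissible.

\begin{proposition}
\label{surgery}
Let $\Lambda_0\subset J^1M$ have a linear or quadratic generating family $F_0:M\times\R\to\R$. Suppose that over an open set $U\subset M$ we are given a section of $\Lambda_0$ which consists of nondegenerate fibrewise minima and contains no end of a chord. Use it to regard $U$ as a subset of $\Lambda_0$. Let $X$ be obtained from $\Lambda_0$ by surgery on $\ell$ disjoint admissible embeddings in $U$. Then $X$ has a Legendrian embedding in $J^1M$ with a generating family of the same type as $F_0$, and with exactly $\ell$ more chords than $\Lambda_0$.
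\end{proposition}

\begin{proof}
We write the proof for $\ell=1$. In general one replaces $D$ throughout by a disjoint union of $\ell$ discs.

{\it Step 1. Folding the sheet.} Use the coordinates $(\theta,u,y)$ on the image of the embedding. Near the given section choose a fibre coordinate $v$ with $F_0=\phi+v^2/2$, where $\phi$ is a function on the base. Choose compactly supported functions $h,\kappa,\zeta$ as follows. Let $h(t)=t^3/3-t^2/2$ near $0$. Let $|\kappa|,|\kappa'|\le1$, and let $\kappa(v)=1$ for $|v|\le 1+\max|h|+\max|h'|$. Let $0\le\zeta\le1$, with $\zeta(y)=1$ near $y=0$. For small $\lambda>0$ put
\[F_1=F_0+\lambda^2\zeta(y)\,\kappa(v/\lambda)\,h(t/\lambda),\qquad t=u+v.\]
In this chart there are no fibrewise critical points where $\kappa(v/\lambda)\ne1$. The fibrewise critical set is cut out transversally by
\[u=t+\lambda\zeta(y)h'(t/\lambda).\]
It is parametrized by $(\theta,t,y)$. Thus $F_1$ generates a copy $\Lambda_1$ of $\Lambda_0$, in which $t$ takes over the role of $u$.

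On the new sheet $\partial_uF_1=\partial_u\phi+u-t$. So $t$ is determined by the image in $T^*M$, and the sheet embeds in $T^*M$. It lies within distance $O(\lambda)$ of the old sheet. Hence for small $\lambda$ the chords of $\Lambda_1$ are those of $\Lambda_0$.

Near the sphere $u=t=0$, $y=0$, we have $F_1=\phi+u^2/2+t^3/(3\lambda)-ut$. After rescaling $t$ and $u$ by positive constants, this becomes
\begin{equation}
F_1=\psi+t^3/3-ut,\label{fold}
\end{equation}
where $\psi$ is a function on the base.

{\it Step 2. The core of the handle.} By admissibility there is an immersion $\iota:Z\to M$ of a neighborhood $Z$ of $D$ which near $\partial D$ is the identity in the coordinates $(\theta,u,y)$. We assume that $|x|^2\le2$ on $Z$. Extend $\psi$ from a neighborhood of $\partial D$ to $Z$, and define a local symplectomorphism
\[\Phi:T^*Z\to T^*M,\qquad \Phi(z,p)=\bigl(\iota(z),(d\iota_z^*)^{-1}(p+d\psi_z)\bigr).\]
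Let $L_1\subset T^*M$ be the image of $\Lambda_1$, and view $D$ inside the zero section of $T^*Z$.

Near $\partial D$ the map $\Phi$ embeds $D$. There $\Phi(D)$ meets $L_1$ only along $\Phi(\partial D)$, because the fold lies over $u\ge0$. Elsewhere, by varying $\iota$ and $\psi$, we can move a point of $\Phi(D)$ in any direction. Since $2q<2n$ and $q+n<2n$, general position makes $\Phi|_D$ injective and $\Phi(D-\partial D)$ disjoint from $L_1$. Then $\Phi$ embeds a neighborhood $\U$ of $D$ in $T^*Z$, and only the fold (\ref{fold}) projects to $\Phi(\U)$. In $\U$ the fold is $\{(z,-t\,d\mu):t^2=\mu(z)\}$.

{\it Step 3. A normal form along the core.} Let $w=(a,b)\in\R^e\times\R^e$, where $e>n$, and put
\[Q(w)=a\cdot b,\qquad F_2=F_1+Q.\]
We claim that, for some $\epsilon_0>0$ and after shrinking $Z$, there is an embedding of $Z\times\{|t|,|w|\le2\epsilon_0\}$ in $M\times\R^{1+2e}$ which covers $\iota$, and in which
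\begin{equation}
F_2=\psi(z)+t^3/3-\mu(z)t+Q(w).\label{chart}
\end{equation}
Near $\partial D$ it will be the chart (\ref{fold}), up to a linear change of $w$.

We first construct the section $t=0$, $w=0$. Fix a collar $\{\mu>-2\epsilon_1\}\subset Z$ over which (\ref{fold}) holds and $\iota$ is injective. Let $v(z)\in\R$ be a smooth function which on this collar gives the point $t=0$ of the fibre. Let $a(z)$ be the product of an embedding $Z\to S^{e-1}$ with a nonnegative function whose zero set is $\{\mu\ge-\epsilon_1\}$. Put
\[b(z)=\bigl(\psi(z)-F_1(\iota(z),v(z))\bigr)\,a(z)/|a(z)|^2.\]
The first factor vanishes on the collar, where we set $b=0$. The map $\gamma=(\iota,v,a,b)$ is injective, and $F_2\circ\gamma=\psi$. For $\mu(z)<0$ the point $\gamma(z)$ is a fibrewise regular point of $F_2$: either $a\ne0$, or $\partial_tF_2=-\mu\ne0$.

Over the interior of $D$, the tangent spaces at $\gamma$ to the fibrewise level sets of $F_2$ form a vector bundle of rank $2e$. Near $\partial D$ the coordinates $w$ trivialize it. The obstruction to extending this trivialization lies in $\pi_{q-1}(O(2e))$. Without affecting $Q$, we may change $w$ by any map $S^{q-1}\to O(e)$ acting on a maximal positive subspace. Since $e>q$, such a change removes the obstruction.

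So the functions $w$ extend near $\gamma$, vanishing on it, in such a way that $F_2-\psi$ and $w$ are fibre coordinates over $\mu<0$. There (\ref{chart}) can be solved uniquely and smoothly for $t$. The local coordinates $(z,t,w)$ so obtained define an embedding near $D\times0$, because $\gamma$ is injective. This proves the claim.

{\it Step 4. Attaching the handle.} Let $0<\tau\le\epsilon_0^2$. Choose a function $g$ with $0<g'\le1$ and $g>-\tau$, such that $g(u)=u$ for $u\ge-\tau/2$. Put $\bar\mu=g(\mu)$. Over $\mu<0$ introduce a new coordinate $\bar t$ by
\[\bar t^{\,3}/3-\bar\mu\bar t=t^3/3-\mu t.\]
Both sides have positive derivative, and $\bar t=t$ where $\bar\mu=\mu$, so we may put $\bar t=t$ over $\mu\ge0$. If $|\bar t|\le\epsilon_0$ then $|t|^3\le4\epsilon_0^3$. Renaming $\bar t$ as $t$, we obtain (\ref{chart}) with $\bar\mu$ in place of $\mu$ on the box $|t|,|w|\le\epsilon_0$. The size of this box does not depend on $\tau$.

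Let $\m$ be a smoothing of the maximum of two numbers. We take it equal to the maximum when the arguments differ by at least $\tau/4$, with $0\le\m-\max\le\tau/8$, and with nonnegative partial derivatives of sum $1$. For $0\le s\le6\tau$ put
\[\nu=\tau(1+|x|^2)-|y|^2,\qquad \mu_s=\m(\bar\mu,\nu-s).\]
Then $\mu_{6\tau}=\bar\mu$. For all $s$ we have $\mu_s=\bar\mu$ outside the compact set
\[Z_\tau=\{\mu\le6\tau,\ |y|^2\le6\tau\},\]
and $|\bar\mu|,|\mu_s|\le7\tau$ on $Z_\tau$.

For $x\ne0$ the radial derivative $x\cdot\partial_x\mu_s$ is positive. For $x=0$ we have $\bar\mu<-\tau/2$, so $\mu_s=\nu-s$ near every point with $x=0$ and $\mu_s\ge0$. Hence the only possible critical point of $\mu_s$ in $\{\mu_s\ge0\}$ is the origin. It occurs for $s\le\tau$, is nondegenerate, and has value $\tau-s$.

Consider the hypersurfaces $t^2=\mu_s(z)$ as $s$ decreases. For $s>\tau$ they are parametrized by $(\theta,t,y)$. At $s=\tau$ they pass through the Morse singularity $t^2+|y|^2=\tau|x|^2$, and afterwards they remain smooth. Thus $\{t^2=\mu_0\}$ arises from $\{t^2=\bar\mu\}$ by surgery on the sphere $t=0$, $y=0$, framed by $(t,y)$. This is the prescribed surgery.

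Fix a cutoff function $\omega(t,w)$, independent of $\tau$, which is supported inside the box and equals $1$ near $0$. Put
\[F_3=F_2-(\mu_0-\bar\mu)\,t\,\omega(t,w).\]
On the part of the box where $\omega\ne1$, the gradient of $t^3/3+Q(w)$ is bounded away from zero. Over $Z_\tau$ the other terms have fibre gradient $O(\tau)$. So for small $\tau$ the fibrewise critical set of $F_3$ in the box is $\{t^2=\mu_0,\ w=0\}$, and it is cut out transversally. Hence $F_3$ generates a Legendrian immersion of $X$.

In $T^*Z$ the modified part is $\{(z,-t\,d\mu_0):t^2=\mu_0(z),\ z\in Z_\tau\}$. It lies within $O(\sqrt\tau)$ of $D$, and therefore in $\U$. Two of its points coincide only if they have opposite nonzero values of $t$ and $d\mu_0=0$. This gives exactly one new double point, over the origin. It is transverse, since the critical point is nondegenerate. The two values of $F_3$ there differ, so the Legendrian is embedded.

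{\it Step 5. The behavior at infinity.} Outside a compact set,
\[F_3=F_\infty(v)+Q(w)+(F_1-F_\infty),\]
and the last term is compactly supported in $M\times\R$. Multiply this term by a compactly supported function of $w$ which equals $1$ on a large ball and has gradient at most $1$. Outside that ball $\nabla Q$ dominates, so no fibrewise critical points appear. The family now equals $F_\infty+Q$ outside a compact set. In the quadratic case we are done. In the linear case we take $F_\infty(v)+Q(w)$ and $w$ as new fibre coordinates.
\end{proof}

The embeddings we need are provided by Wall's realization theorem, \cite{W}, Theorem 5.8 and its proof. Let $U$ be a compact connected oriented manifold of dimension $2q-1\ge5$. Take a simple unimodular $(-1)^q$-quadratic form of rank $\ell$ over $\Z[\pi_1U]$. Then the interior of $U$ contains $\ell$ disjoint framed $(q-1)$-spheres, each regularly homotopic to a standard one, with the following properties. The trace of the surgeries is a normal cobordism whose kernel form is the given form, and its other end is simple homotopy equivalent to $U$. All these framed spheres are admissible.

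\subsection{Proof of Theorem \ref{theorem1}}
Let $\Lambda\subset J^1\R^n\subset J^1S^n$ be connected, with a linear family $F$. By \S\ref{cob}, it bounds a stably parallelizable manifold $P$. In particular $c(\Sigma)=\infty$ if $\Sigma\notin bP_{4k}$. If $\Lambda\simeq\Sigma\in bP_{4k}$, then (\ref{km}) and (\ref{main}) give
\[c_{2k-1}(F)\ge|\sign P|\ge8\,m(\Sigma).\]

There is always a further chord, of degree $0$ or $n$. This follows from duality \cite{BST}, and it can also be read off from \S\ref{pairing}, in any dimension. Take trivial coefficients, and write $H^s_j[a,a']$ for the homology groups formed in the slice $Y_s$. In $Y_0$ the critical set of $\delta$ consists of two copies of $S^n$, of index $N$. Hence
\[\dim H^1_N[-A,A]=\dim H^0_N[-A,A]=2.\]
In $Y_1$ the zero level also contains $\Lambda$, so $\dim H^1_N[-\epsilon,\epsilon]=3$. If there were no chords of degree $0$ or $n$, then $H^1_{N+1}[\epsilon,A]$ and $H^1_{N-1}[-A,-\epsilon]$ would vanish. The group $H^1_N[-A,\epsilon]$ would then inject into $H^1_N[-A,A]$ and surject onto $H^1_N[-\epsilon,\epsilon]$, which is impossible. Thus $c(\Sigma)\ge8\,m(\Sigma)+1$.

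For the opposite inequality we start from the standard Legendrian sphere, generated by
\[F_0(x,v)=v-b(x)h(v).\]
Here $b\ge0$ is radial and compactly supported. The set $\{b\ge1\}$ is the unit ball, and the only critical point of $b$ in it is a nondegenerate maximum at $0$. The function $h$ is compactly supported, and $\{h'>0\}$ is an interval. The only critical point of $h'$ in this interval is a nondegenerate maximum of value $1$.

Over $|x|<1$ there are two fibrewise critical points, one of them a minimum. They have different values of $h$, and their momenta are $-h(v)\,db$. So there is a single chord, over $x=0$. Let $U$ be a small ball in $\{0<|x|<1\}$. Realize in $U$ the sum of $m=m(\Sigma)$ copies of the form $E_8$, with $q=2k$. Surgery on the resulting $8m$ spheres turns $S^n$ into a homotopy sphere which bounds a stably parallelizable manifold of signature $8m$. By (\ref{km}) it is diffeomorphic to $\Sigma$. Proposition \ref{surgery} gives $c(\Sigma)\le8m+1$. \qed

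The same arguments prove the remarks after Theorem \ref{theorem1}. A Kervaire sphere arises from a form of rank $2$, which gives $c\le3$. The Poincar\'e sphere arises from eight unknots with even framings, and these are admissible because $\pi_1SO(3)=\Z_2$. By Rokhlin's theorem, a stably parallelizable manifold bounded by it has signature $8$ modulo $16$. So for this manifold both bounds equal $9$.

\subsection{Proof of Theorem \ref{theorem3}}
Let $\Gamma=\pi_1M$. For a closed oriented $(4k-1)$-manifold $X$ with fundamental group isomorphic to $\Gamma$, put
\[\rho(X)=\rho(X;E)/|\Gamma|,\]
where $E$ is the flat bundle of the regular representation. This number depends only on the oriented manifold $X$, and it changes sign with the orientation.

Choose a subgroup $\Z_p\subset\Gamma$ of prime order. The multisignature maps $L^s_0(\Z[\Z_p])$ onto a subgroup of finite index in the real representation ring, cf.\ \cite{W}, \S 13A. Hence there is a simple unimodular quadratic form over $\Z[\Z_p]$, of some rank $\ell$, with signature $0$ at the trivial character and the same signature $\sigma>0$ at all other characters.

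Induce this form up to $\Gamma$ and realize the sum of $j$ copies on $M$. Let $M_j$ be the result of the surgeries. It is simple homotopy equivalent to $M$. Proposition \ref{surgery}, applied to $F_0=v^2/2$ and $U=M$, gives $c_M(M_j)\le\ell j$. Formula (\ref{aps}), applied to the trace of the surgeries, gives
\[|\rho(M_j)-\rho(M)|=j\sigma(p-1)/p.\]

Now take any Legendrian embedding of $M_j$ in $J^1M$ with a quadratic family $F$. The cobordism $P$ shows that $\pi:M_j\to M$ has degree $\pm1$. So it is surjective on fundamental groups, and hence bijective, since $\Gamma$ is finite. It therefore pulls the regular flat bundle back to the regular flat bundle. By (\ref{rho}),
\[2c_{2k-1}(F)\ge|\pm\rho(M_j)-\rho(M)|\ge j\sigma(p-1)/p-2|\rho(M)|.\]
This is the required lower bound. \qed

\begin{thebibliography}{EEMS}

\bibitem[Ab]{Ab} M. Abouzaid, {\it Framed bordism and Lagrangian embeddings of exotic spheres}, Ann. of Math. {\bf 175} (2012), 71--185.

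\bibitem[AG]{AG} D. \'Alvarez-Gavela, {\it Framed bordism of Lagrangian homotopy spheres via generating functions}, arXiv:2606.02409.

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer, {\it Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. {\bf 78} (1975), 405--432.

\bibitem[AS]{AS} M. F. Atiyah, I. M. Singer, {\it The index of elliptic operators. III}, Ann. of Math. {\bf 87} (1968), 546--604.

\bibitem[BST]{BST} F. Bourgeois, J. Sabloff, L. Traynor, {\it Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. {\bf 15} (2015), 2439--2477.

\bibitem[CW]{CW} S. Chang, S. Weinberger, {\it On invariants of Hirzebruch and Cheeger--Gromov}, Geom. Topol. {\bf 7} (2003), 311--319.

\bibitem[DR]{DR} G. Dimitroglou Rizell, {\it Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. {\bf 14} (2016), 811--901.

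\bibitem[DG]{DG} G. Dimitroglou Rizell, R. Golovko, {\it The stable Morse number as a lower bound for the number of Reeb chords}, J. Symplectic Geom. {\bf 16} (2018), 1209--1248.

\bibitem[EEMS]{EEMS} T. Ekholm, Y. Eliashberg, E. Murphy, I. Smith, {\it Constructing exact Lagrangian immersions with few double points}, Geom. Funct. Anal. {\bf 23} (2013), 1772--1803.

\bibitem[EES]{EES} T. Ekholm, J. Etnyre, J. Sabloff, {\it A duality exact sequence for Legendrian contact homology}, Duke Math. J. {\bf 150} (2009), 1--75.

\bibitem[ES1]{ES1} T. Ekholm, I. Smith, {\it Exact Lagrangian immersions with a single double point}, J. Amer. Math. Soc. {\bf 29} (2016), 1--59.

\bibitem[ES2]{ES2} T. Ekholm, I. Smith, {\it Exact Lagrangian immersions with one double point revisited}, Math. Ann. {\bf 358} (2014), 195--240.

\bibitem[EG]{EG} Y. Eliashberg, M. Gromov, {\it Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. Ser. 2 {\bf 186} (1998), 27--118.

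\bibitem[H]{H} M. Hirsch, {\it Immersions of manifolds}, Trans. Amer. Math. Soc. {\bf 93} (1959), 242--276.

\bibitem[KM]{KM} M. Kervaire, J. Milnor, {\it Groups of homotopy spheres. I}, Ann. of Math. {\bf 77} (1963), 504--537.

\bibitem[ST]{ST} J. Sabloff, L. Traynor, {\it Obstructions to Lagrangian cobordisms between Legendrians via generating families}, Algebr. Geom. Topol. {\bf 13} (2013), 2733--2797.

\bibitem[W]{W} C. T. C. Wall, {\it Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
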